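# A short proof of the functional central limit theorem for matrix-valued Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaz, Jaramillo and Pardo proved a stable functional central limit theorem, with a total variation rate, for linear eigenvalue statistics of a symmetric matrix of independent Gaussian processes. We give a short proof that uses only finite-dimensional calculus. Tightness is one application of the Gaussian Poincaré inequality. One integration by parts formula gives the covariance, the Gaussian limit, its stability and the rate. The proof works under weaker hypotheses and assumes no random matrix limit theorem, not even Wigner's law.

## 1. Introduction

### 1.1. The theorem

Let $X_{ij}$, $1\le i\le j$, be independent copies, on $(\Omega,\mathcal F,\mathbb P)$, of a centered Gaussian process $(X(t))_{t\ge0}$ with covariance $R$. Let $Y(t)$ be the symmetric $n\times n$ matrix with entries $X_{ij}(t)/\sqrt n$ above the diagonal and $\sqrt{2/n}\,X_{ii}(t)$ on it. Put
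$$Z_f^{(n)}(t)=\operatorname{Tr}f(Y(t))-\mathbb E\operatorname{Tr}f(Y(t)),\qquad \sigma_t=\sqrt{R(t,t)},\qquad \rho_{s,t}=\frac{R(s,t)}{\sigma_s\sigma_t},$$
with $\rho_{s,t}=0$ if $\sigma_s\sigma_t=0$. Our only assumption is the following.

**(H)** On each bounded time interval, $\mathbb E(X(t)-X(s))^2\le C|t-s|^{\kappa}$ for some $C,\kappa>0$.

We use continuous versions of the $X_{ij}$. Let $\mathcal P^k$ be the class of $C^k$ functions whose derivatives of order at most $k$ grow at most polynomially.

Let $\mu(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ be the semicircle law on $[-2,2]$, and write $\mu(g)=\int g\,d\mu$. The Chebyshev polynomials are defined by
$$T_k(2\cos\theta)=2\cos k\theta,\qquad U_k(2\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta}.$$
We have $T_k'=kU_{k-1}$, and $(U_k)_{k\ge0}$ is an orthonormal basis of $L^2(\mu)$. For $|\rho|\le1$ and $|z|<1$ set
$$\mathcal C_\rho(f,g)=2\sum_{k\ge1}\frac{\rho^k}{k}\,\mu(f'U_{k-1})\,\mu(g'U_{k-1}),\qquad K_z(x,y)=\sum_{k\ge0}z^kU_k(x)U_k(y).$$

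**Theorem.** *Assume (H).*

**(a)** *Let $f_1,\dots,f_r\in\mathcal P^2$. Then $Z^{(n)}=(Z^{(n)}_{f_1},\dots,Z^{(n)}_{f_r})$ converges stably, for the topology of uniform convergence on compact sets, to a continuous centered Gaussian process $\Lambda=(\Lambda_{f_1},\dots,\Lambda_{f_r})$ independent of $\mathcal F$. That is,*
$$\mathbb E[\Psi(Z^{(n)})\,\zeta]\longrightarrow\mathbb E\Psi(\Lambda)\;\mathbb E\zeta\tag{1}$$
*for every bounded continuous $\Psi$ on $C([0,\infty),\mathbb R^r)$ and every bounded $\mathcal F$-measurable $\zeta$. The covariances of $Z^{(n)}$ converge to those of $\Lambda$, which are*
$$\begin{aligned}\mathbb E[\Lambda_f(s)\Lambda_g(t)]&=\mathcal C_{\rho_{s,t}}\big(f(\sigma_s\,\cdot),g(\sigma_t\,\cdot)\big)\\&=2R(s,t)\iint f'(\sigma_sx)\,g'(\sigma_ty)\int_0^1K_{z\rho_{s,t}}(x,y)\,dz\;\mu(dx)\mu(dy).\end{aligned}\tag{2}$$

**(b)** *Let $f\in\mathcal P^4$ and $t\ge0$. If $\sigma_t>0$, suppose that $f$ is not constant on $[-2\sigma_t,2\sigma_t]$. Then, with $C$ depending only on $f$ and $\sigma_t$,*
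$$d_{TV}\big(Z_f^{(n)}(t),\Lambda_f(t)\big)\le C/\sqrt n.$$

This contains the main theorem of Diaz, Jaramillo and Pardo [DJP, Theorem 2.4] and their covariance theorem [DJP, Theorem 2.3], with the two corrections below. They require $\mathcal P^4$ throughout, together with two hypotheses. Their (H1) says that $R(\cdot,t)$ is absolutely continuous, with derivative locally bounded in $L^\alpha$ for some $\alpha>1$, locally uniformly in $t$. It implies (H) by Hölder's inequality:
$$\mathbb E(X(t)-X(s))^2=\int_s^t\big(\partial_1R(u,t)-\partial_1R(u,s)\big)\,du\le C|t-s|^{1-1/\alpha}.$$
Their (H2), a differentiability condition on $\sigma_t^2$, is not needed.

The statement in the arXiv version of [DJP] needs two corrections.

* **Normalization.** The covariance is printed as $2\int f'(x)g'(y)\,d\nu$, for an explicit measure $\nu$ of mass $2$. For $f(x)=g(x)=x$ this gives $4$, while the covariance equals $2R(s,t)$ for every $n$. Formula (2) is $R(s,t)\int f'(x)g'(y)\,d\nu$, with the same $\nu$.
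* **Degenerate limits.** The proviso in (b) cannot be dropped. Take $\sigma_t=1$ and $f(x)=(x-2)_+^5$, so that $\Lambda_f(t)=0$. The variable $\operatorname{Tr}f(Y(t))$ has positive mean. It has no positive atom, because the eigenvalues have a joint density and it is strictly increasing in the largest one wherever it is positive. So the distance is $1$ for every $n$.

### 1.2. Previous proofs

The only proof of the whole theorem that I know is the original one. It uses Malliavin derivatives of individual eigenvalues and a second-order Poincaré inequality for Gaussianity. It uses Voiculescu's asymptotic freeness theorem and Wigner integrals for the covariance. Its longest step is tightness, which rests on an extended Skorokhod integral, the evolution equation of [JPP] and Meyer's inequalities.

Parts of the theorem have other proofs.

* The fixed-time limit is due to Johansson [Jo]; see also Lytova and Pastur [LP]. Cabanal-Duvillard [CD] treated Hermitian Brownian motion by Itô calculus.
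* Borodin [Bo] found the finite-dimensional limits for polynomials and nonnegative correlations by counting graphs. The Chebyshev form of (2) appears there.
* Chatterjee [Ch] bounded the total variation distance to a Gaussian with the same finite-$n$ variance.
* Lambert, Ledoux and Webb [LLW] and Angst, Herry, Malicet and Poly [AHMP] obtained fixed-time rates for general $\beta$-ensembles. The latter give total variation rates $n^{-1+\varepsilon}$ for $C^6$ functions and $n^{-1}$ for $C^{14}$ functions. Both papers use the rigidity theorem of Bourgade, Erdős and Yau.

These statements do not give tightness for general $R$, stable convergence, or (b) for $C^4$ functions.

### 1.3. What is new

The contribution is the proof, which makes three simplifications.

1. Applying Poincaré's inequality directly to an increment proves tightness in a few lines (§4.4). This removes all stochastic calculus, hypothesis (H2), and two derivatives of the test functions.
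2. The inequality $r+1/r\ge2$ gives a quantitative semicircle law (Lemma 2). Combined with Poincaré's inequality, this crude bound replaces rigidity and needs only the four derivatives in (b).
3. The resulting formula (Proposition 3) also determines the two-time covariance, through the differential equation $\rho c'(\rho)=kc(\rho)$. This removes free probability and graph counting.

Several ideas are borrowed. The operator inverted in Lemma 1 is Johansson's, and its inverse is classical. Combining it with Stein's method follows [LLW, AHMP]. The differential equation for the characteristic function follows [LP]. Lemma 2 is in the spirit of the transport proofs of the free Talagrand inequality [Po, LePo].

Beyond elementary analysis and probability, we quote three textbook results: the GOE eigenvalue density, the bounds for Stein's equation, and Kolmogorov's criterion. Each is stated where it is used.

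## 2. Standard tools

For real symmetric $n\times n$ matrices write $\operatorname{tr}=\frac1n\operatorname{Tr}$ and $|M|=(\operatorname{tr}M^2)^{1/2}\le\|M\|_{\rm op}$. Gradients refer to the inner product $\operatorname{Tr}(MM')$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$. Constants never depend on $n$.

A *GOE matrix* $A$ is a centered Gaussian symmetric matrix with $\operatorname{Var}\operatorname{Tr}(AM)=2|M|^2$ for all symmetric $M$. Thus $Y(t)$ has the law of $\sigma_tA$. Put $Z_f(A)=\operatorname{Tr}f(A)-\mathbb E\operatorname{Tr}f(A)$.

**Norm.** *Every moment of $L=2+\|A\|_{\rm op}$ is bounded in $n$.*

Indeed, $\|A\|_{\rm op}\le2\max|x^{\mathsf T}Ax|$ over a $\frac14$-net of the unit sphere with at most $9^n$ points. Hence $\mathbb P(\|A\|_{\rm op}>u)\le2\cdot9^ne^{-nu^2/16}\le2e^{-u^2/32}$ for $u\ge9$. We use this fact, with Hölder's inequality, to absorb all factors of polynomial growth.

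**Matrix functions.** *If $f\in C^1$ and the interval $I$ contains the spectra of $M$ and $M'$, then*
$$\nabla\operatorname{Tr}f(M)=f'(M),\qquad |f(M)-f(M')|\le\sup_I|f'|\cdot|M-M'|.\tag{3}$$

The first formula is clear for polynomials and extends by approximation. The second follows from $\operatorname{Tr}(f(M)-f(M'))^2=\sum_{i,j}(f(a_i)-f(b_j))^2\langle u_i,v_j\rangle^2$, where $(a_i,u_i)$ and $(b_j,v_j)$ are orthonormal eigenpairs of $M$ and $M'$.

**Poincaré's inequality.** *Let $G=(G_1,\dots,G_m)$ be jointly Gaussian, where $G_a$ has the law of $s_aA$ and $s_a\ge0$. For real $\Phi\in\mathcal P^1$ and $1\le p<\infty$,*
$$\|\Phi(G)-\mathbb E\Phi(G)\|_p\le C_p\sum_as_a\big\|\,|\nabla_a\Phi(G)|\,\big\|_p.\tag{4}$$

Here is the proof of Maurey and Pisier [Pi]. Let $G'$ be an independent copy of $G$ and put $G(\theta)=G\cos\theta+G'\sin\theta$. The pair $(G(\theta),\dot G(\theta))$ has the law of $(G,G')$, and
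$$\Phi(G')-\Phi(G)=\int_0^{\pi/2}\sum_a\operatorname{Tr}\big[\nabla_a\Phi(G(\theta))\,\dot G_a(\theta)\big]\,d\theta.$$
Given $G(\theta)$, the $a$-th term is centered Gaussian with variance $2s_a^2|\nabla_a\Phi(G(\theta))|^2$. Jensen's and Minkowski's inequalities give (4).

In particular, $\|Z_f(A)\|_p$ is bounded in $n$ for $f\in\mathcal P^1$.

**Eigenvalues.** The ordered eigenvalues $\lambda_1<\dots<\lambda_n$ of $A$ have density proportional to $\prod_{i<j}(\lambda_j-\lambda_i)\,e^{-n\sum\lambda_i^2/4}$ [AGZ, Theorem 2.5.2]. The density vanishes on the boundary of its domain. So for a vector field $v(\lambda)$ of class $\mathcal P^1$, the divergence theorem gives
$$\mathbb E\Big[\sum_i\lambda_iv_i-\frac1n\sum_{i\ne j}\frac{v_i-v_j}{\lambda_i-\lambda_j}\Big]=\frac2n\,\mathbb E\operatorname{div}v.\tag{5}$$

## 3. The integration by parts formula

Write
$$h[x,y]=\frac{h(x)-h(y)}{x-y}=\int_0^1h'(ux+(1-u)y)\,du.$$
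Let $\omega$ be the law of $2\cos\theta$ for $\theta$ uniform on $[0,\pi]$, and define
$$\psi_f(x)=\int f[x,y]\,\omega(dy),\qquad x\in\mathbb R.$$

**Lemma 1.** *We have $\psi_{T_k}=U_{k-1}$. For $f\in C^2(\mathbb R)$, $g\in C^1(\mathbb R)$ and every $x\in\mathbb R$,*
$$x\psi_f(x)-2\int\psi_f[x,y]\,\mu(dy)=f(x)-\omega(f).\tag{6}$$
*Moreover,*
$$2\mu(\psi_fg')=\mathcal C_1(f,g),\qquad \int y\,g(y)\,\mu(dy)=\iint g[x,y]\,\mu(dx)\mu(dy).\tag{7}$$

*Proof.* Both Chebyshev families satisfy $P_{k+1}=xP_k-P_{k-1}$, with $P_0$ constant and $P_1=x$. Therefore
$$P_{k+1}[x,y]=xP_k[x,y]-P_{k-1}[x,y]+P_k(y).$$
Since $\omega(T_k)=\mu(U_k)=0$ for $k\ge1$, integration in $y$ and induction give
$$\int T_k[x,y]\,\omega(dy)=U_{k-1}(x)=\int U_k[x,y]\,\mu(dy),\qquad U_{-1}=0.$$
For $f=T_k$ with $k\ge1$, formula (6) now reads $xU_{k-1}-2U_{k-2}=U_k-U_{k-2}=T_k$. Both sides of the first identity in (7) equal $2\mu(U_{k-1}g')$. Constant $f$ is trivial. For $g=U_k$, both sides of the second identity in (7) equal $\delta_{k1}$. The general case follows by linearity and polynomial approximation, in $C^2$ for $f$ and in $C^1$ for $g$, on compact intervals. ∎

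Cut $[-2,2]$ into consecutive intervals $I_1,\dots,I_n$ of $\mu$-mass $1/n$, and set
$$\mu_A=\frac1n\sum_i\delta_{\lambda_i},\qquad \eta=\mu_A-\mu,\qquad W^2=\sum_i\int_{I_i}(\lambda_i-x)^2\,\mu(dx).$$

**Lemma 2.** $\mathbb EW^2\le3/n$.

*Proof.* Let $\gamma_i=n\int_{I_i}x\,\mu(dx)$ be the barycenter of $I_i$. Put
$$J=\frac1n\sum_i\gamma_i\lambda_i,\qquad r_{ij}=\frac{\lambda_i-\lambda_j}{\gamma_i-\gamma_j}>0\quad(i\ne j).$$
Formula (5) with the constant field $v=\gamma$ gives
$$\mathbb EJ=\frac1{n^2}\,\mathbb E\sum_{i\ne j}\frac1{r_{ij}}.$$
Next apply the second identity in (7) to uniformly bounded, smooth, nondecreasing approximations of the step function equal to $\lambda_i$ on $I_i$. Fatou's lemma, followed by Jensen's inequality for $u\mapsto1/u$ on $(0,\infty)$, gives
$$J\ge\sum_{i\ne j}\iint_{I_i\times I_j}\frac{\lambda_i-\lambda_j}{x-y}\,\mu(dx)\mu(dy)\ge\frac1{n^2}\sum_{i\ne j}r_{ij}.$$
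Take expectations, add the two relations and use $r+1/r\ge2$. This yields $2\,\mathbb EJ\ge2-2/n$. Finally, $W^2=\operatorname{tr}A^2+1-2J$ and $\mathbb E\operatorname{tr}A^2=1+1/n$. ∎

Since $\eta(g)=\sum_i\int_{I_i}(g(\lambda_i)-g(x))\,\mu(dx)$, we obtain for $g\in\mathcal P^1$
$$|\eta(g)|\le W\sup_{[-L,L]}|g'|,\qquad\text{and hence}\qquad \mathbb E|\eta(g)|\le C_g\,n^{-1/2}.\tag{8}$$

**Proposition 3.** *Let $f\in\mathcal P^4$. Let $\Phi$ be a complex-valued $\mathcal P^1$ function of $A$ and of a Gaussian vector independent of $A$. Let $\nabla\Phi$ be its gradient in $A$. Then*
$$\Big|\,\mathbb E[Z_f(A)\,\Phi]-2\,\mathbb E\operatorname{tr}\big[\psi_f(A)\nabla\Phi\big]\Big|\le\frac{C_f}{\sqrt n}\,\|\Phi\|_3.\tag{9}$$

*Proof.* Write $\psi=\psi_f$ and $H(x,y)=\psi[x,y]$. By the integral form of the difference quotient, $\psi\in\mathcal P^3$ and $H\in\mathcal P^2$.

By orthogonal invariance we may take $A=O\operatorname{diag}(\lambda)O^{\mathsf T}$, with $O$ Haar distributed and independent of $\lambda$. Fix $O$ and the auxiliary vector, apply (5) to $v_i=\psi(\lambda_i)\Phi$, and then average. Since $\operatorname{div}v=n\mu_A(\psi')\Phi+\operatorname{Tr}[\psi(A)\nabla\Phi]$ and $H(x,x)=\psi'(x)$, we get
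$$\mathbb E[D\Phi]=2\,\mathbb E\operatorname{tr}[\psi(A)\nabla\Phi],\qquad D=n\mu_A(x\psi)-n\mu_A^{\otimes2}(H)-\mu_A(\psi').$$
Taking $\Phi=1$ shows that $\mathbb ED=0$. By symmetry of $H$,
$$\mu_A^{\otimes2}(H)=\eta^{\otimes2}(H)+2(\mu_A\otimes\mu)(H)-\mu^{\otimes2}(H).$$
So (6) gives $D=\operatorname{Tr}f(A)-Q+\text{constant}$, where
$$Q=n\,\eta^{\otimes2}(H)+\mu_A(\psi').$$
Hence $Z_f(A)=D+(Q-\mathbb EQ)$. By Hölder's inequality it remains to show that $\|Q-\mathbb EQ\|_{3/2}\le Cn^{-1/2}$.

As a function of the matrix, $Q$ has gradient $q(A)$, where
$$q(x)=2\int\partial_1H(x,y)\,\eta(dy)+\frac1n\psi''(x).$$
For polynomial $\psi$ this is (3) and the product rule. It extends by approximating $\psi$ in $C^2$ on compact intervals.

For $|x|\le L$, apply the first bound in (8) to $g=\partial_1H(x,\cdot)$. It gives $|\nabla Q|\le CL^c(W+1/n)$ for some exponent $c$. By (4) and Lemma 2,
$$\|Q-\mathbb EQ\|_{3/2}\le C\|L^c\|_6\,\big(\|W\|_2+1/n\big)\le Cn^{-1/2}.\qquad∎$$

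## 4. Proof of the theorem

### 4.1. The total variation bound

If $\sigma_t=0$, both variables vanish. Otherwise, rescale $f$ so that $\sigma_t=1$. Put $Z=Z_f(A)$ and
$$V=\mathcal C_1(f,f)=2\mu(\psi_ff').$$
This is the variance in (2). It is positive because $f'\ne0$ in $L^2(\mu)$. Let $N$ be a centered Gaussian variable with variance $V$.

For continuous $h:\mathbb R\to[0,1]$, Stein's equation
$$V\varphi'(x)-x\varphi(x)=h(x)-\mathbb Eh(N)$$
has a $C^1$ solution with $|\varphi|\le\sqrt{\pi/(2V)}$ and $|\varphi'|\le2/V$ [NP, Theorem 3.3.1, rescaled]. Apply (9) to $\Phi=\varphi(Z)$, whose gradient is $\varphi'(Z)f'(A)$. Using (8), we get
$$|\mathbb Eh(Z)-\mathbb Eh(N)|=\big|\mathbb E[V\varphi'(Z)-Z\varphi(Z)]\big|\le\frac4V\,\mathbb E|\eta(\psi_ff')|+\frac C{\sqrt n}\le\frac{C'}{\sqrt n}.$$
The supremum of the left side over such $h$ is $d_{TV}(Z,N)$. This proves (b).

### 4.2. The covariance

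Let $A'$ be an independent copy of $A$ and put $B_\rho=\rho A+\sqrt{1-\rho^2}\,A'$. Then $(Y(s),Y(t))$ has the law of $(\sigma_sA,\sigma_tB_{\rho_{s,t}})$. We claim that
$$\mathbb E[Z_f(A)Z_g(B_\rho)]\longrightarrow\mathcal C_\rho(f,g)\qquad(f,g\in\mathcal P^2,\ |\rho|\le1).\tag{10}$$

By (4), (8) and Parseval's identity,
$$\limsup_n\|Z_f(A)\|_2\le C\|f'\|_{L^2(\mu)},\qquad|\mathcal C_\rho(f,g)|\le2\|f'\|_{L^2(\mu)}\|g'\|_{L^2(\mu)}.\tag{11}$$
So it suffices to prove (10) for polynomials. Denote its left side by $c_n(\rho)$. Formula (9) with $\Phi=Z_g(B_\rho)$ gives, uniformly in $\rho$,
$$c_n(\rho)=2\rho\,\mathbb E\operatorname{tr}[\psi_f(A)g'(B_\rho)]+O(n^{-1/2}).\tag{12}$$

We also have the usual Gaussian interpolation formula
$$c_n'(\rho)=2\,\mathbb E\operatorname{tr}[f'(A)g'(B_\rho)],\qquad|\rho|<1.\tag{13}$$
To check it, put $\rho=\cos\theta$ and $B=A\cos\theta+A'\sin\theta$. The $\theta$-derivative of $c_n$ is $\mathbb E[Z_f(A)\operatorname{Tr}(g'(B)\dot B)]$. The matrices $B$ and $\dot B$ are independent GOE matrices, and $A=B\cos\theta-\dot B\sin\theta$. Gaussian integration by parts in $\dot B$ turns this derivative into $-2\sin\theta\,\mathbb E\operatorname{tr}[f'(A)g'(B)]$, which proves (13).

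By linearity, take $f=T_k$ with $k\ge1$. Then $f'=k\psi_f$, so (12) and (13) say that
$$\rho\,c_n'(\rho)=k\,c_n(\rho)+O(n^{-1/2}).$$
Integrating $(\rho^{-k}c_n)'$ gives $c_n(\rho)=\rho^kc_n(1)+o(1)$ for $0<\rho\le1$. The same holds for $\rho\le0$, because $c_n(0)=0$ and $c_n(-\rho)=(-1)^kc_n(\rho)$. Finally, (12) and (8) give $c_n(1)\to2\mu(U_{k-1}g')$. Thus $c_n(\rho)\to2\rho^k\mu(U_{k-1}g')=\mathcal C_\rho(T_k,g)$, which proves (10).

It remains to check that the two expressions in (2) agree. The series for $K_z$ converges uniformly on $[-2,2]^2$, since $|U_k|\le k+1$ on $[-2,2]$. Also $\sum_k|\mu(f'U_k)\mu(g'U_k)|<\infty$. Termwise integration therefore gives
$$\mathcal C_\rho(f,g)=2\rho\int_0^1\iint f'(x)g'(y)K_{z\rho}(x,y)\,\mu(dx)\mu(dy)\,dz.$$
Summing the geometric series gives
$$K_z(2\cos a,2\cos b)=\frac{1-z^2}{|1-ze^{\mathrm i(a+b)}|^2\,|1-ze^{\mathrm i(a-b)}|^2}>0.$$
Since $\mu^{\otimes2}(K_z)=1$, Fubini's theorem lets us move the $z$-integral inside. Rescaling $f$ and $g$ gives the second line of (2).

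### 4.3. Gaussian limits and asymptotic independence

Let $S$ be a finite real linear combination of variables $Z_f^{(n)}(t)$ with $f\in\mathcal P^2$. Drop the terms with $\sigma_t=0$, and absorb coefficients and scalings into the functions. Then
$$S=\sum_{a=1}^mZ_{g_a}(A_a),\qquad A_a=Y(t_a)/\sigma_{t_a}.$$
Write $\rho_{ab}=\rho_{t_a,t_b}$ and $V=\sum_{a,b}\mathcal C_{\rho_{ab}}(g_a,g_b)=\lim_n\mathbb ES^2$. Let $\xi$ be a fixed finite real linear combination of the variables $X_{ij}(t)$. We claim that
$$\mathbb Ee^{\mathrm i(S+\xi)}\longrightarrow e^{-V/2}\,\mathbb Ee^{\mathrm i\xi}.\tag{14}$$
By (11), we may assume that the $g_a$ are polynomials.

Fix $a$. For large $n$, Gaussian regression on $A_a$ gives
$$A_b=\rho_{ab}A_a+G_{ab},\qquad \xi=\sqrt n\operatorname{Tr}(M_aA_a)+\xi_a,$$
where $((G_{ab})_b,\xi_a)$ is independent of $A_a$. The deterministic symmetric matrix $M_a$ consists of a fixed upper-left block, padded with zeros. In these coordinates, $\Phi=e^{\mathrm i(uS+\xi)}$ has $A_a$-gradient
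$$\mathrm i\Phi\Big(u\sum_b\rho_{ab}\,g_b'(A_b)+\sqrt n\,M_a\Big).$$
The last term contributes $O(n^{-1/2})$ to (9), because
$$\sqrt n\,\big|\operatorname{tr}[\psi_{g_a}(A_a)M_a]\big|\le Cn^{-1/2}\|\psi_{g_a}(A_a)\|_{\rm op}.$$

Put $\chi_n(u)=\mathbb E\Phi$. Applying (9) for each $a$ and summing, we get, uniformly for $u\in[0,1]$,
$$\chi_n'(u)=\mathrm i\,\mathbb E[S\Phi]=-u\,\mathbb E[\Gamma\Phi]+O(n^{-1/2}),\qquad \Gamma=2\sum_{a,b}\rho_{ab}\operatorname{tr}[\psi_{g_a}(A_a)g_b'(A_b)].$$
By (10) and (12), $\mathbb E\Gamma\to V$. Each partial gradient of $\Gamma$ is $1/n$ times a fixed polynomial in the matrices $A_1,\dots,A_m$. Hence (4) gives $\|\Gamma-\mathbb E\Gamma\|_1=O(1/n)$.

It follows that $(e^{u^2V/2}\chi_n(u))'\to0$ uniformly on $[0,1]$. Integrating over $[0,1]$ proves (14).

### 4.4. Tightness

Let $f\in\mathcal P^2$, let $s,t$ lie in a bounded interval, and put $d=\|X(t)-X(s)\|_2$. The matrices $G_1=Y(s)$ and $G_2=Y(t)-Y(s)$ have the laws of $\sigma_sA$ and $dA$. Apply (4) to $\Phi=\operatorname{Tr}f(G_1+G_2)-\operatorname{Tr}f(G_1)$:
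$$\|Z_f^{(n)}(t)-Z_f^{(n)}(s)\|_p\le C_p\Big(\sigma_s\big\|\,|f'(Y(t))-f'(Y(s))|\,\big\|_p+d\,\big\|\,|f'(Y(t))|\,\big\|_p\Big).$$
By (3),
$$|f'(Y(t))-f'(Y(s))|\le C\big(1+\|Y(s)\|_{\rm op}+\|Y(t)\|_{\rm op}\big)^c\,\|G_2\|_{\rm op}.$$
The norm bound of §2 and (H) now give
$$\|Z_f^{(n)}(t)-Z_f^{(n)}(s)\|_p\le Cd\le C'|t-s|^{\kappa/2}.$$

Kolmogorov's criterion [Ka, Corollary 16.9] says that continuous processes are tight if their initial values are tight and, on each bounded interval, some moment of their increments is uniformly $O(|t-s|^{1+\varepsilon})$ with $\varepsilon>0$. Here $Z^{(n)}(0)$ is bounded in $L^2$, and we may take $p>2/\kappa$. So $(Z^{(n)})$ is tight in $C([0,\infty),\mathbb R^r)$.

### 4.5. Conclusion

By tightness and (14) with $\xi=0$, the process $Z^{(n)}$ converges in law to a continuous centered Gaussian process $\Lambda$ with covariance (2). Realize $\Lambda$ on a product extension of $\Omega$, independently of $\mathcal F$.

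For each $\xi$, tightness and (14) show that $(Z^{(n)},\xi)$ converges in law to $(\Lambda,\xi)$. Hence (1) holds for $\zeta=e^{\mathrm i\xi}$. By uniqueness of Fourier transforms, these variables span a dense subspace of $L^1(\mathcal X)$, where $\mathcal X$ is the $\sigma$-field generated by all the $X_{ij}$. As $\Psi$ is bounded, (1) extends to every $\zeta\in L^1(\mathcal X)$. For general $\zeta$, replace it by $\mathbb E[\zeta\mid\mathcal X]$, which changes neither side of (1). This proves (a). ∎

**Remark.** The proof of (b) gives $d_{TV}\le C(\|W\|_2+1/n)$, and $W$ is the quadratic Wasserstein distance between $\mu_A$ and $\mu$. Dallaporta [Da, Corollary 4] proved, by much deeper methods, that $\mathbb EW^2\le Cn^{-2}\log n$ for $n\ge2$. Quoting this in place of Lemma 2 improves the rate in (b) to $\sqrt{\log n}/n$, for the same test functions.
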